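\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Hull}{\operatorname{Hull}}

\begin{document}

\title[A random Denjoy--Wolff theorem]{A Denjoy--Wolff theorem for random products of non-expanding maps in Gromov hyperbolic metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Denjoy--Wolff theorem for integrable ergodic products $f_1\circ\dots\circ f_n$ of non-expanding self-maps of a proper geodesic Gromov hyperbolic space of bounded growth. If the orbits escape, at whatever speed, then they converge almost surely to a point of the Gromov boundary. The multiplicative ergodic theorems give this only when the speed is linear. The limit is the unique non-repelling random boundary regular fixed point. If the orbits do not escape, the maps act isometrically on the limit sets. The results apply to holomorphic self-maps of the ball, of strongly pseudoconvex domains and of convex domains of finite type, and to $SL_2(\C)$-cocycles with zero Lyapunov exponent. The main tool is a deterministic estimate on the evolution of geodesic hulls under an arbitrary sequence of non-expanding maps.
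\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Denjoy and Wolff, the iterates of a fixed point free holomorphic self-map of the disc converge to a boundary point. Herv\'e extended this to the unit ball $\B^q\subset\C^q$, and Abate \cite{Ab} to maps of strongly pseudoconvex domains with escaping orbits. Beardon \cite{Be} and Karlsson \cite{Kar} then showed that the phenomenon is metric.

\begin{theorem}[\cite{Kar}]\label{kar}
The orbits of a non-expanding self-map of a proper Gromov hyperbolic space $X$ are either all bounded, or all convergent to one point $\zeta$ of the Gromov boundary $\partial_GX$.
\end{theorem}

Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK} introduced the \emph{stable dilation} $\Lambda_\eta$ at a boundary regular fixed point (BRFP) $\eta$ of a map of a geodesic space of this kind. They characterized $\zeta$ as the only BRFP with $\Lambda_\zeta\le1$, and proved a version of Theorem \ref{kar} for backward orbits. Both forward and backward, the delicate case is the parabolic one, in which orbits escape with zero speed.

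This paper treats the parabolic case when the map is chosen at random at each step. Let $T$ be an ergodic measure preserving transformation of a probability space $(\Omega,\P)$, and let $(f_\omega)_{\omega\in\Omega}$ be a measurable family of non-expanding self-maps of $X$. The associated \emph{ergodic cocycle} is
$$F_n:=f_\omega\circ f_{T\omega}\circ\dots\circ f_{T^{n-1}\omega}.$$
Fix $p\in X$. The cocycle is \emph{integrable} if $\E\,d(p,f_\omega(p))<\infty$. In that case $d(p,F_n(p))/n$ converges almost surely to a constant $\ell\geq0$, the \emph{drift}. The cocycle is \emph{escaping} if $d(p,F_n(p))\to\infty$ almost surely. The most general result on such products is the following theorem of Gou\"ezel and Karlsson, which extends those of Oseledets, Karlsson--Margulis \cite{KM} and Karlsson--Ledrappier \cite{KL}.

\begin{theorem}[\cite{GK}]\label{gk}
For an integrable ergodic cocycle of non-expanding maps of a metric space, there is almost surely a metric functional $h$ such that $-h(F_n(p))/n\to\ell$.
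\end{theorem}

If $X$ is Gromov hyperbolic and $\ell>0$, the orbits therefore converge to the boundary. If $\ell=0$, every metric functional has the stated property, and nothing follows about the orbits. In particular Theorem \ref{gk} does not contain the Denjoy--Wolff theorem for a single parabolic map.

For independent \emph{isometries} much more is known. Non-elementary random walks converge to the boundary and have positive drift, see \cite{Kai,MT}. Centred random walks on affine groups have zero drift and still converge, by results of Cartwright--Kaimanovich--Woess \cite{CKW} and Brofferio \cite{Bro}. These proofs use both independence and invertibility. For deterministic sequences of holomorphic maps, the convergence results in \cite{BCMN,AC} assume that the maps have small range or approach a fixed map.

Our first main result requires no independence, no invertibility and no speed of escape. A metric space has \emph{bounded growth} \cite{BS} if there are $R>r>0$ and $N$ such that every ball of radius $R$ is covered by $N$ balls of radius $r$.

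\begin{theorem}\label{mainone}
Let $X$ be a proper geodesic Gromov hyperbolic space of bounded growth, and let $(F_n)$ be an integrable ergodic cocycle of non-expanding self-maps of $X$. Then either
\begin{itemize}
\item[i)] almost surely, every orbit $(F_n(x))$ has a bounded subsequence, or
\item[ii)] there is a measurable map $\zeta\colon\Omega\to\partial_GX$ such that, almost surely, $F_n(x)\to\zeta(\omega)$ for all $x\in X$.
\end{itemize}
In case ii), $\zeta$ is a random BRFP with stable dilation $\Lambda_\zeta=e^{-\ell}$, and every other random BRFP has stable dilation greater than $1$.
\end{theorem}

Random BRFPs are defined in Section \ref{secdil}. For cocycles of isometries, the dichotomy holds in every separable geodesic Gromov hyperbolic space (Theorem \ref{conv}). The first moment cannot be replaced by any smaller moment (Example \ref{moment}).

Our second main result describes case i) and needs no hyperbolicity. A single map with bounded orbits acts isometrically on its limit retract, see \cite[Section 2.3]{AFGK}. For a cocycle, define the \emph{limit set} $L(\omega)\subset X$ as the set of all limit points in $X$ of all the orbits $(F_n(x))$. Clearly $f_\omega(L(T\omega))\subset L(\omega)$.

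\begin{theorem}\label{maintwo}
Let $(F_n)$ be a non-escaping ergodic cocycle of non-expanding self-maps of a proper metric space $X$.
\begin{itemize}
\item[i)] Almost surely there is a map $g\colon X\to X$, a locally uniform limit of finite (possibly empty) compositions of maps of the family, such that $g\circ f_\omega$ is the identity on $L(T\omega)$. In particular $f_\omega$ preserves distances on $L(T\omega)$.
\item[ii)] If $X$ is geodesic, the cocycle is integrable, and $L(\omega)$ is almost surely a point, then $F_n$ almost surely converges to this point locally uniformly.
\end{itemize}
\end{theorem}

Together the two theorems give a random version of the theorems of Herv\'e and Abate. A \emph{slice} of $\B^q$ is a nonempty intersection of $\B^q$ with a complex affine subspace.

\begin{corollary}\label{holo}
Let $D\subset\subset\C^q$, $q\ge2$, be a strongly pseudoconvex domain with $C^2$ boundary, or a smoothly bounded convex domain of finite type. Let $(F_n)$ be an ergodic cocycle of holomorphic self-maps of $D$, integrable for the Kobayashi distance. Then either
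\begin{itemize}
\item[i)] almost surely $F_n$ converges locally uniformly to a constant in $\overline D$, or
\item[ii)] almost surely $L(T\omega)$ has at least two points, and is fixed pointwise by $g\circ f_\omega$ for some holomorphic $g\colon D\to D$.
\end{itemize}
If $D=\B^q$, then in case ii) there are slices $S(\omega)\supset L(\omega)$ of constant positive dimension such that $f_\omega$ maps $S(T\omega)$ biholomorphically onto $S(\omega)$.
\end{corollary}

The classical proof of Theorem \ref{kar} confines an orbit to a horoball. This is impossible here: the orbits of a centred affine random walk with non-constant dilation leave every horoball centred at their limit. We count instead. If the orbit does not converge, then for a positive proportion of the starting times the point $p$ is close to a geodesic joining two late points of the orbit. Escape shows that different starting times produce essentially different points of the geodesic hull of the orbit. Zero drift shows that the orbit can be replaced by a path of sublinear length. So it suffices to bound the size of the hull linearly in the length of the path.

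For isometries this is a static estimate, in the spirit of the volume bound of Benjamini and Eldan \cite{BE}. A non-expanding map, however, need not send a hull onto a hull, and new hull points can appear at every step. The core of the paper is Theorem \ref{hull}, which bounds linearly the number of hull points that \emph{ever} appear. Its proof borrows the greedy construction of graphs of large girth from the theory of spanners \cite{ADDJS}. The first step of the zero drift argument in Section \ref{secDW} is related to the count of crossings in \cite{Bro}.

We do not decide whether bounded growth can be dropped for general non-expanding maps (Question \ref{quest}).

\section{Preliminaries}

\subsection{Gromov hyperbolicity}

Balls and neighbourhoods $N_r(\cdot)$ are closed, and $[x,y]$ denotes any geodesic segment from $x$ to $y$. The Gromov product
$$(x,y)_w:=\tfrac12\big(d(x,w)+d(y,w)-d(x,y)\big)$$
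is $1$-Lipschitz in each variable. Let $X$ be geodesic and Gromov hyperbolic. After rescaling the distance we may assume (see \cite[Chapter III.H]{BH}) that each side of a geodesic triangle lies in the $1$-neighbourhood of the other two, and that
\begin{gather}
(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-1,\label{four}\\
(x,y)_w\le d(w,[x,y])\le(x,y)_w+1.\label{dist}
\end{gather}
A sequence $(x_n)$ converges to a point of $\partial_GX$ if and only if $(x_i,x_j)_p\to\infty$ as $i,j\to\infty$. If $X$ is not proper, this is the definition.

By induction on $k$, inequality \eqref{four} gives
\begin{equation}\label{chain}
(x_0,x_n)_w\ge\min_{1\le i\le n}(x_{i-1},x_i)_w-k\qquad\text{if }1\le n\le2^k.
\end{equation}

\begin{lemma}\label{replace}
Let $c\in[u,v]$. Suppose that $u'=u$ or $(u,u')_c>2$, and that $v'=v$ or $(v,v')_c>2$. Then $(u',v')_c\le2$.
\end{lemma}
\begin{proof}
Apply \eqref{chain} to $u,u',v',v$, omitting the first link if $u'=u$ and the last if $v'=v$, and use $(u,v)_c=0$.
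\end{proof}

If $X$ has bounded growth, with constants $R,r,N$, we rescale so that also $r\le1$. Since $X$ is geodesic, induction shows that a ball of radius $r+j(R-r)$ is covered by $N^j$ balls of radius $r$. Hence there is an integer $V\geq2$ such that
\begin{equation}\label{growth}
\text{every ball of radius $s\ge1$ is covered by at most $V^s$ unit balls.}
\end{equation}

\subsection{Dilation}

Let $X$ be proper, geodesic and Gromov hyperbolic. The \emph{dilation} of a non-expanding map $f$ at $\eta\in\partial_GX$ is defined by
$$\log\lambda_{\eta,p}(f):=\liminf_{z\to\eta}\big(d(z,p)-d(f(z),p)\big)\ge-d(p,f(p)).$$
The map $f$ has \emph{geodesic limit} $\xi$ at $\eta$ if $f(z_k)\to\xi$ whenever $z_k\to\eta$ at bounded distance from a geodesic ray. We write $h_\eta$ for any horofunction associated with $\eta$ and vanishing at $p$. The following facts are proved in \cite{AFGG} and \cite[Section 2.2 and Lemma 3.1]{AFGK}.

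\begin{proposition}\label{julia}
Suppose that $\lambda_{\eta,p}(f)<\infty$.
\begin{itemize}
\item[i)] The map $f$ has a geodesic limit $\xi\in\partial_GX$ at $\eta$. Moreover $f(z_k)\to\xi$ whenever $z_k\to\eta$ and $d(z_k,p)-d(f(z_k),p)$ is bounded above.
\item[ii)] We have $h_\xi\circ f\le h_\eta+\log\lambda_{\eta,p}(f)+C_X$, where $C_X$ depends only on $X$.
\end{itemize}
For all $\xi\in\partial_GX$ and $c\in\R$, the closure of $\{h_\xi\le c\}$ meets $\partial_GX$ only at $\xi$.
\end{proposition}

\subsection{Cocycles}

We assume that $(\Omega,\P)$ is a standard probability space, that $X$ is separable, and that $\omega\mapsto f_\omega(x)$ is measurable for each $x$. For $m\le n$ set
$$F_{m,n}:=f_{T^m\omega}\circ\dots\circ f_{T^{n-1}\omega},\qquad a(m,n):=d(p,F_{m,n}(p)),\qquad x_n:=F_n(p),$$
where $F_{m,m}$ is the identity. Then $F_{l,n}=F_{l,m}\circ F_{m,n}$ and $a(l,n)\le a(l,m)+a(m,n)$. In the integrable case Kingman's theorem gives $a(0,n)/n\to\ell$ almost surely and in $L^1$.

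The event $E=\{a(0,n)\to\infty\}$ satisfies $E\subset T^{-1}E$, so its probability is $0$ or $1$. Since $d(F_n(x),x_n)\le d(x,p)$, a non-escaping cocycle is in case i) of Theorem \ref{mainone}. For the same reason, if $(x_n)$ converges to a boundary point then so does $F_n$, uniformly on bounded sets.

\section{Behaviour of geodesic hulls under non-expanding maps}\label{sechull}

This section is deterministic. Let $g_1,\dots,g_\tau$ be non-expanding self-maps of $X$.

\begin{definition}
The \emph{orbit born at $x$ at time $s\in\{0,\dots,\tau\}$} is the sequence $u(t):=g_t\circ\dots\circ g_{s+1}(x)$, $s\le t\le\tau$. It is \emph{alive} at these times. If $P$ is a finite family of orbits, counted with multiplicity, then $P(t)$ is the set of positions of its living members at time $t$.
\end{definition}

The distance between two orbits never increases. A finite set $Y\subset X$ is \emph{$1$-connected} if any two of its points are joined by a chain in $Y$ with steps of length at most $1$. We denote by $\Hull(Y)$ the union of all geodesic segments with endpoints in $Y$.

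Except in Lemma \ref{crowd}, we assume throughout the section that $X$ is geodesic and Gromov hyperbolic, and that \emph{either $X$ has bounded growth or all the maps $g_t$ preserve distances}.

\begin{theorem}\label{hull}
There is a constant $K$, depending only on $X$, with the following property. Let $P$ be a finite family of orbits such that $P(t)$ is $1$-connected for all $t$. Then there is a family $M\supset P$ of at most $2|P|$ orbits such that
$$\Hull(P(t))\subset N_K(M(t))\qquad\text{for all }t.$$
\end{theorem}

The point is that $K$ does not depend on the maps or on their number. We first count the new points that can appear on \emph{short} geodesics.

\begin{definition}
A sequence of orbits is \emph{$s$-fresh} if its birth times are non-decreasing and each term is born at distance greater than $s$ from the current positions of all the preceding terms. An orbit $c$ is \emph{$(\rho,\kappa)$-between} the orbits $u,v$ if these are alive when $c$ is born, and at that time
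$$d(c,u)\le\rho,\qquad d(c,v)\le\rho,\qquad(u,v)_c\le\kappa.$$
It is \emph{$(\rho,\kappa)$-spanned} by $P$ if this holds for some $u,v\in P$.
\end{definition}

\begin{proposition}\label{poly}
There are constants $C,b$, depending only on $X$, such that for every $\rho\ge1$ and every finite family $P$, a $17$-fresh sequence of orbits $(\rho,2)$-spanned by $P$ has at most $C\rho^b|P|$ terms.
\end{proposition}

We need four lemmas. The first deals with a single pair of orbits.

\begin{lemma}\label{pair}
Let $u,v$ be orbits.
\begin{itemize}
\item[i)] Consider a $(2\kappa+3)$-fresh sequence of orbits $c$, born while $u,v$ are alive and satisfying $(u,v)_c\le\kappa$ at birth. Then the pairs $(\lfloor d(c,u)\rfloor,\lfloor d(c,v)\rfloor)$, computed at birth, are all different. In particular at most $(\rho+1)^2$ terms are $(\rho,\kappa)$-between $u$ and $v$.
\item[ii)] If $d(u(s),v(s))\le\rho$, there is a family $M$ of at most $(\rho+1)^2$ orbits such that, for all $t\ge s$, every geodesic $[u(t),v(t)]$ lies in $N_3(M(t))$.
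\end{itemize}
\end{lemma}
\begin{proof}
i) Suppose that $c$ precedes $c'$ and has the same pair. When $c'$ is born we have $d(c,u)\le d(c',u)+1$, hence $(c,u)_{c'}\ge(d(c,c')-1)/2$. The same holds for $v$. By \eqref{four},
$$\kappa\ge(u,v)_{c'}\ge\tfrac12(d(c,c')-1)-1.$$
Thus $d(c,c')\le2\kappa+3$, a contradiction.

ii) For $t=s,\dots,\tau$ in turn, as long as some point of some geodesic $[u(t),v(t)]$ lies outside $N_3(M(t))$, add to $M$ the orbit born there. By i), with $\kappa=0$, at most $(\rho+1)^2$ orbits are added.
\end{proof}

The next lemma holds in any metric space. It will be used again in Section \ref{secrec}.

\begin{lemma}\label{crowd}
Let $\varepsilon>0$, and let $\mathcal B$ be a collection of subsets of $X$ such that $N_\varepsilon(B)$ is covered by $N$ balls of radius $\varepsilon$ for each $B\in\mathcal B$. Given a finite family of orbits $P$, there is a family $Q$ of at most $2|P|$ orbits, each declared \emph{active} during an interval of its life, such that at every time $t$:
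\begin{itemize}
\item[i)] every point of $P(t)$ is within $\varepsilon$ of an active member of $Q$;
\item[ii)] every $B\in\mathcal B$ contains fewer than $2N$ active members of $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
At time $t$, start with the orbits that were active at time $t-1$, together with the members of $P$ born at time $t$. Then i) holds. As long as some $B\in\mathcal B$ contains $2N$ active orbits, retire $2N$ of them for good, and activate $N$ new orbits born at the centres of balls of radius $\varepsilon$ covering $N_\varepsilon(B)$. This preserves i) and lowers the number of active orbits by $N$. It can therefore happen at most $|P|/N$ times in all, so at most $|P|$ new orbits are created.
\end{proof}

This yields a bound that is linear in $|P|$, but exponential in $\rho$.

\begin{lemma}\label{expo}
Suppose that $X$ has bounded growth. There is $A\geq 2$, depending only on $X$, such that for $\rho\geq1$ a $17$-fresh sequence of orbits $(\rho,5)$-spanned by $P$ has at most $A^\rho|P|$ terms.
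\end{lemma}
\begin{proof}
Apply Lemma \ref{crowd} to the collection of all unit balls, with $\varepsilon=1$ and $N=V^2$. Each term is $(\rho+1,7)$-between two members $q,q'$ of $Q$ that are active at its birth. From then on $d(q,q')\le2\rho+2$.

Charge the pair $\{q,q'\}$ to a member, say $q$, whose activity ends first. At the last active time of $q$, the orbit $q'$ is active and within $2\rho+2$ of $q$. By \eqref{growth}, at most $2V^2V^{2\rho+2}$ pairs are charged to $q$. By Lemma \ref{pair} each pair accounts for at most $(\rho+2)^2$ terms. The number of terms is thus at most $4V^{2\rho+4}(\rho+2)^2|P|$.
\end{proof}

To improve the dependence on $\rho$ we use a property of graphs of large girth.

\begin{lemma}\label{girth}
Let $h\geq1$ be an integer. Consider a simple graph on $n$ vertices, with no cycle of length at most $2h$, whose edges are linearly ordered. There is a set $S$ of at most $2^{-h}n$ vertices such that, for all but at most $3n$ edges, each endpoint is joined to $S$ by a (possibly trivial) path of at most $2h$ earlier edges.
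\end{lemma}
\begin{proof}
Call an edge \emph{heavy} if, in the graph of the earlier edges, the balls of radius $h$ around both its endpoints have at least $2^h$ vertices. Suppose that more than $3n$ edges are not heavy. By repeatedly deleting vertices of degree at most $3$, we find among these edges a subgraph of minimum degree at least $4$. Without its last edge it has minimum degree at least $3$. Since it has no short cycles, its balls of radius $h$ have at least $2^h$ vertices. So that last edge is heavy, a contradiction.

Now run through the endpoints of the heavy edges in order. Add an endpoint to $S$ whenever its distance from the current $S$, in the graph of the earlier edges, exceeds $2h$. The balls of radius $h$ around the points of $S$, each taken when its centre was added, are disjoint and have at least $2^h$ vertices each.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
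Suppose first that the maps preserve distances. We may then regard all the orbits as born at time $\tau$. Fix $z\in X$. By \eqref{four}, for each term $c$ there is $u\in P$ with $d(c,u)\le\rho$ and $(u,z)_c\le3$. Since
$$d(c,z)=d(u,z)-d(c,u)+2(u,z)_c,$$
there are at most $8$ values of $\lfloor d(c,z)\rfloor$ for given $u$ and $\lfloor d(c,u)\rfloor$. By Lemma \ref{pair} there are at most $8(\rho+1)|P|$ terms.

Suppose now that $X$ has bounded growth, and fix $n$. Let $\Gamma(\rho)$ be the least constant such that the number of terms is at most $\Gamma(\rho)|P|$, for all sequences of maps and all $P$ with $|P|\le n$. The function $\Gamma$ is non-decreasing, and $\Gamma(\rho)\le n(\rho+1)^2$ by Lemma \ref{pair}. We claim that for $\rho\ge8$ a power of $2$,
\begin{equation}\label{rec}
\Gamma(\rho)\le C_1\rho^b\big(1+2^{-\rho/8}\,\Gamma(\rho^2)\big),
\end{equation}
where $C_1$ and $b\ge2$ depend only on $X$.

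Assume the claim. Choose $\rho_0\geq8$ such that $C_1\rho^{2b}2^{-\rho/8}\le1/2$ for $\rho\ge\rho_0$. The supremum $\Theta$ of $\Gamma(\rho)\rho^{-b}$ over the powers of two $\rho\geq\rho_0$ is finite, and \eqref{rec} gives $\Theta\le C_1+\Theta/2$. Hence $\Theta\le2C_1$ independently of $n$, and the proposition follows.

To prove \eqref{rec}, write $\rho=2^{k+2}$, and set $h:=2^{k-1}=\rho/8$ and $r:=k+20$. We build a graph with vertex set $P$ and a family of orbits $M$, starting with no edges and with $M=P$. Run through the terms of the sequence in order. Let $c$ be born at time $t$ and be $(\rho,2)$-between $u,v\in P$. Choose a geodesic $\gamma_c=[u(t),v(t)]$. Its length is at most $2\rho$.
\begin{itemize}
\item If $\gamma_c\subset N_r(M(t))$, do nothing.
\item Otherwise choose $e\in\gamma_c$ with $d(e,M(t))>r$. Add the edge $uv$ to the graph, and add to $M$ the at most $9\rho^2$ orbits given by Lemma \ref{pair} ii) for $u$ and $v$.
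\end{itemize}
In both cases $\gamma_c\subset N_r(M(t))$ afterwards.

Consider the moment when an edge $uv$ is about to be added. If $xy$ is an earlier edge then $[x(t),y(t)]\subset N_3(M(t))$, so $(x,y)_e>r-4$ by \eqref{dist}. By \eqref{chain},
\begin{equation}\label{far}
(x,y)_e>16\quad\text{if $x\neq y$ are joined by at most $2h$ earlier edges.}
\end{equation}
Since $u\neq v$ and $(u,v)_e=0$, the graph is simple and has no cycle of length at most $2h$. Let $S\subset P$ be given by Lemma \ref{girth}.

For a non-exceptional edge $uv$, choose $u',v'\in S$ joined to $u,v$ by at most $2h$ earlier edges. They lie within $2\rho+4h\rho\le\rho^2$ of $e$, and $(u',v')_e\le2$ by \eqref{far} and Lemma \ref{replace}. So the orbit born at $e$ is $(\rho^2,2)$-spanned by $S$. The orbits born at the points $e$ form a $17$-fresh sequence, because each stays within $3$ of $M$ once its edge has been added, and $r-3\geq17$. The number of edges is therefore at most $(3+2^{-h}\Gamma(\rho^2))|P|$, and
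\begin{equation}\label{sizeM}
|M|\le28\rho^2\big(1+2^{-h}\Gamma(\rho^2)\big)|P|.
\end{equation}

Finally, let $c$ be any term, with its geodesic $\gamma_c=[u,v]$. By \eqref{dist} there is $c_0\in\gamma_c$ with $d(c,c_0)\le3$. If $d(c_0,u)\le r+3$, put $u'=u$. Otherwise choose $u'\in M(t)$ within $r$ of the point of $[c_0,u]\subset\gamma_c$ at distance $r+3$ from $c_0$; then $(u,u')_{c_0}\ge3$. Define $v'$ in the same way. Lemma \ref{replace} gives $(u',v')_{c_0}\le2$, so $c$ is $(2r+6,5)$-spanned by $M$. By Lemma \ref{expo} the number of terms is at most
$$A^{2r+6}|M|=A^{42}\rho^{2\log_2A}|M|.$$
Together with \eqref{sizeM}, this proves \eqref{rec}.
\end{proof}

It remains to treat long geodesics. A path that avoids a large ball centred on the geodesic between its endpoints must go around this ball, and so meets exponentially many different directions. This exponential gain outweighs the polynomial loss in Proposition \ref{poly}.

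\begin{proof}[Proof of Theorem \ref{hull}]
Choose an integer $K\ge17$ such that
\begin{equation}\label{choiceK}
\sum_{r\ge K}C(3r+4)^b\,2^{8-r}\le\tfrac12.
\end{equation}
Start with $M=P$, and for $t=0,\dots,\tau$ in turn repeat the following step as long as $\Hull(P(t))\not\subset N_K(M(t))$. Let $r\geq K$ be the integer such that
$$r<\sup\{d(y,M(t)):y\in\Hull(P(t))\}\le r+1.$$
Choose $c\in\Hull(P(t))$ with $d(c,M(t))>r$, and add to $M$ the orbit born at $c$. We say that this orbit has \emph{rank} $r$. Interrupt the construction if $|M|$ reaches $2|P|+1$. We show that the resulting family satisfies $|M|\le2|P|$. Then no interruption occurs, and the theorem follows.

\emph{Claim.} When an orbit of rank $r$ is born at $c$, there are sets $U,U'\subset M(t)$, each with at least $2^{r-6}$ points, such that $c$ is $(3r+4,2)$-between $u$ and $u'$ for all $u\in U$ and $u'\in U'$.

Here $M$ is the family just before the addition. Let $c\in[x,y]$ with $x,y\in P(t)$. To each $w\in P(t)$ we assign a point $\hat w\in M(t)$. If $d(c,w)\le2r+2$, put $\hat w=w$. Otherwise let $z\in[c,w]$ be at distance $2r+2$ from $c$. The point $z$ is within $1$ of $[c,x]\cup[x,w]\subset\Hull(P(t))$, so we can choose $\hat w\in M(t)$ within $r+2$ of $z$. In both cases
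$$d(c,\hat w)\le3r+4,\qquad(w,\hat w)_c\ge r.$$
Join $\hat w_1$ and $\hat w_2$ by an edge whenever $d(w_1,w_2)\le1$. The resulting graph is connected. For such a pair $(w_1,w_2)_c\ge r-1$, since $d(c,P(t))>r$. Hence $(\hat w_1,\hat w_2)_c\ge r-3$ by \eqref{chain}.

Let $U$ and $U'$ be the sets of vertices at graph distance less than $2^{r-6}$ from $\hat x$ and from $\hat y$ respectively. For $u\in U$ and $u'\in U'$, inequality \eqref{chain} gives $(x,u)_c\ge3$ and $(y,u')_c\ge3$. Thus $(u,u')_c\le2$ by Lemma \ref{replace}. Since $(u,u)_c>r$, the sets $U$ and $U'$ are disjoint. Each is therefore a proper ball in a connected graph, and has at least $2^{r-6}$ points. This proves the claim.

Let now $M$ be the final family, and let $n_r$ be the number of orbits of rank $r$. They form a $17$-fresh sequence. Form $S\subset M$ by keeping each member independently with probability $2^{7-r}$. By the claim, a given orbit of rank $r$ is $(3r+4,2)$-spanned by $S$ with probability at least $1-2e^{-2}>1/2$. Applying Proposition \ref{poly} to $S$ and taking expectations, we get
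$$n_r/2\le C(3r+4)^b\,2^{7-r}|M|.$$
By \eqref{choiceK}, $|M|-|P|=\sum_r n_r\le|M|/2$.
\end{proof}

\section{Random Denjoy--Wolff theorem}\label{secDW}

We now prove the dichotomy in Theorem \ref{mainone}, in the following form.

\begin{theorem}\label{conv}
Let $(F_n)$ be an escaping integrable ergodic cocycle of non-expanding self-maps of a separable geodesic Gromov hyperbolic space $X$. Suppose that $X$ has bounded growth, or that the maps preserve distances. Then $(x_n)$ almost surely converges to a point of $\partial_GX$.
\end{theorem}

For fixed $\omega$ and $\tau$ we apply Section \ref{sechull} to the maps $g_t:=F_{\tau-t,\tau-t+1}$, and we say ``at index $m$'' for ``at time $\tau-m$''. Thus time runs towards smaller indices: the orbit born at $z$ at index $n$ is at $F_{m,n}(z)$ at index $m\le n$.

Given $\kappa\ge0$ and $k\ge1$, define the event
$$G_{\kappa,k}:=\{a(0,n)>2(K+\kappa+1)\text{ for all }n\ge k\}.$$
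Since the cocycle is escaping, these events increase to a set of full measure as $k\to\infty$.

\begin{lemma}\label{count}
Let $0\le n_0<\dots<n_J$. The number of indices $m\ge0$ such that $T^m\omega\in G_{\kappa,k}$ and
$$(F_{m,n_i}(p),F_{m,n_j}(p))_p\le\kappa\quad\text{for some }n_i,n_j\ge m$$
is at most $2k\big(1+\sum_{j<J}(a(n_j,n_{j+1})+1)\big)$.
\end{lemma}
\begin{proof}
Take $\tau=n_J$, and let $P$ contain the orbit born at $p$ at index $n_J$. For each $j<J$, subdivide $[p,F_{n_j,n_{j+1}}(p)]$ into pieces of length at most $1$. Add to $P$ the orbits born at index $n_j$ at $p$ and at the interior subdivision points. There are at most $a(n_j,n_{j+1})+1$ of them. The sets $P(t)$ are $1$-connected. Let $M$ be given by Theorem \ref{hull}.

At each index $m$ that we are counting, $p$ is within $K+\kappa+1$ of a member of $M$, by \eqref{dist}. Suppose that one member serves for two indices $m'<m$. Since $F_{m',m}$ is non-expanding, $a(m',m)\le2(K+\kappa+1)$. As $T^{m'}\omega\in G_{\kappa,k}$, this forces $m-m'<k$. So each member serves for at most $k$ indices, and there are at most $2k|P|$ indices.
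\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The case $\ell>0$ is known, and we include the short argument. Since $a(n,n+1)=o(n)$, for large $n$ we have
$$(x_n,x_{n+1})_p\ge a(0,n)-a(n,n+1)\ge\ell n/2.$$
Choose $k$ with $2^k\ell\ge2$. For large $i<j$ put $y_s:=x_{\min\{i+s2^k,j\}}$. As long as $i+s2^k<j$, inequality \eqref{chain} gives $(y_s,y_{s+1})_p\ge\ell i/2+s-k$. Iterating \eqref{four},
$$(x_i,x_j)_p\ge\min_s\{(y_s,y_{s+1})_p-s-1\}\ge\ell i/2-k-1,$$
so $(x_n)$ converges. From now on let $\ell=0$.

\emph{Step 1: almost surely $(x_n,x_{n+1})_p\to\infty$.} Apply Lemma \ref{count} to the two indices $n<n+1$ and take expectations. By stationarity,
$$\sum_{j=0}^n\P\big(G_{\kappa,k}\cap\{(x_j,x_{j+1})_p\le\kappa\}\big)\le2k(\E\,a(0,1)+2)$$
for all $n$. By the Borel--Cantelli lemma, almost surely on $G_{\kappa,k}$ the inequality $(x_j,x_{j+1})_p\le\kappa$ holds for only finitely many $j$. Let $k\to\infty$, and then $\kappa\to\infty$.

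\emph{Step 2.} Suppose that $(x_n)$ fails to converge with positive probability. Then there are $\kappa\geq2$ and $k$ such that the event
$$B:=G_{\kappa,k}\cap\Big\{\liminf_{i,j\to\infty}(x_i,x_j)_p<\kappa-2\Big\}$$
has probability $\beta>0$. Fix $N\ge1$. By Step 1, \eqref{chain} and escape, $(x_i,x_{i'})_p\to\infty$ as $i\to\infty$ with $0\le i'-i<N$. Using \eqref{chain} again, almost surely on $B$ every residue class modulo $N$ contains indices $i',j'$ with $(x_{i'},x_{j'})_p\le\kappa$. Let $B'\subset B$ be the event that such indices can be found in $[0,H]$ for every class, where $H$ is so large that $\P(B')\ge\beta/2$.

Let $W\geq1$, $J:=\lceil(W+H)/N\rceil$ and $n_j:=jN$. Every $m\in[0,W)$ with $T^m\omega\in B'$ is counted in Lemma \ref{count}, as one sees by using the residue class of $-m$. Taking expectations,
$$\frac{\beta W}2\le2k\big(1+J(\E\,a(0,N)+1)\big).$$
Dividing by $W$ and letting $W\to\infty$, we obtain
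$$\beta\le4k\,\frac{\E\,a(0,N)+1}{N}.$$
Here $k$ does not depend on $N$, so the right-hand side tends to $4k\ell=0$ as $N\to\infty$. This is a contradiction.
\end{proof}

\section{Stable dilation at a random BRFP}\label{secdil}

In this section $X$ is proper, geodesic and Gromov hyperbolic, and the cocycle is integrable.

\begin{definition}
A \emph{random BRFP} is a measurable map $\eta\colon\Omega\to\partial_GX$, defined up to a null set, such that almost surely every $F_n$ has finite dilation and geodesic limit $\eta(\omega)$ at the point $\eta(T^n\omega)$. We then set
$$b_\eta(m,n):=\log\lambda_{\eta(T^n\omega),p}(F_{m,n})\ge-a(m,n).$$
\end{definition}

The next lemma is proved in \cite[Section 4]{AFGK} for a single map, and the same argument applies.

\begin{lemma}
For $l\le m\le n$ we have $b_\eta(l,n)\ge b_\eta(l,m)+b_\eta(m,n)$.
\end{lemma}
\begin{proof}
Let $z_k\to\eta(T^n\omega)$ realize the lower limit defining $b_\eta(l,n)$, and put $w_k:=F_{m,n}(z_k)$. Then
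$$d(z_k,p)-d(F_{l,n}(z_k),p)=\big[d(z_k,p)-d(w_k,p)\big]+\big[d(w_k,p)-d(F_{l,m}(w_k),p)\big].$$
The second bracket is at least $-a(l,m)$, so the first is bounded above. Hence $w_k\to\eta(T^m\omega)$ by Proposition \ref{julia}. Now take lower limits.
\end{proof}

By Kingman's theorem we can define the \emph{stable dilation} $\Lambda_\eta$ by the almost sure limit
$$\log\Lambda_\eta:=\lim_{n\to\infty}\frac{b_\eta(0,n)}n=\sup_{n\geq1}\frac{\E\,b_\eta(0,n)}n\in[-\ell,+\infty].$$
The following result completes the proof of Theorem \ref{mainone}.

\begin{proposition}
Suppose that $x_n\to\zeta(\omega)\in\partial_GX$ almost surely. Then $\zeta$ is a random BRFP with $\log\Lambda_\zeta=-\ell$, and $\Lambda_\eta>1$ for every other random BRFP $\eta$.
\end{proposition}
\begin{proof}
Fix $k\geq1$, and put $\alpha_n:=\E\,a(0,n)$ and $\varphi:=\liminf_n(a(k,n)-a(0,n))$. Since $a(k,n)-a(0,n)\ge-a(0,k)$, Fatou's lemma gives
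$$\E\,\varphi\le\liminf_n(\alpha_{n-k}-\alpha_n)\le-k\ell.$$
The last inequality holds because the Ces\`aro means of $\alpha_{n-k}-\alpha_n$ tend to $-k\ell$. The points $F_{k,n}(p)$ converge to $\zeta(T^k\omega)$, and their images under $F_k$ converge to $\zeta(\omega)$. So the logarithm of the dilation of $F_k$ at $\zeta(T^k\omega)$ is at most $\varphi<\infty$, and by Proposition \ref{julia} the geodesic limit there is $\zeta(\omega)$. Hence $\zeta$ is a random BRFP with $\E\,b_\zeta(0,k)\le-k\ell$, and $\log\Lambda_\zeta=-\ell$.

Let $\eta$ be another random BRFP. If $\eta(T\omega)=\zeta(T\omega)$ then $\eta(\omega)=\zeta(\omega)$, so by ergodicity $\eta\ne\zeta$ almost surely. By Proposition \ref{julia},
$$b_\eta(0,n)\ge h_{\eta(\omega)}(x_n)-C_X\longrightarrow+\infty.$$
Choose $k$ such that $E:=\{b_\eta(0,n)\ge1\text{ for all }n\ge k\}$ has positive probability. Let $m_i$ be the time of the $(ik)$-th visit of $(T^m\omega)$ to $E$. Then $b_\eta(0,m_i)\ge b_\eta(0,m_1)+i-1$, and $m_i/i\to k/\P(E)$ by Birkhoff's theorem. Thus $\log\Lambda_\eta\ge\P(E)/k>0$.
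\end{proof}

\section{Dynamics of non-escaping cocycles}\label{secrec}

In this section $X$ is a proper metric space. Passing to the natural extension, we assume that $T$ is invertible, so that $F_{m,n}$ is defined for all integers $m\le n$. Theorem \ref{maintwo} rests on the following simultaneous recurrence property.

\begin{lemma}\label{recur}
Let $0<\varepsilon\le1$ and $y_1,\dots,y_k,z_1,\dots,z_k\in X$. The event $E$ on which both of the following hold has probability zero:
\begin{itemize}
\item[a)] for each $i$, we have $d(F_n(z_i),y_i)\le\varepsilon$ for infinitely many $n$;
\item[b)] there is no $m<0$ such that $d(F_{m,0}(y_i),y_i)\le4\varepsilon$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r:=2+\max_id(p,y_i)$, let $B$ be the ball of radius $3r$ around $p$, and cover $N_\varepsilon(B)$ by $N$ balls of radius $\varepsilon$. Fix $\theta\in(0,1)$, and choose $J$ with $k(1-\theta)^J\le1/2$. Let $E'\subset E$ be the event that each inequality in a) holds for at least $J$ values $n\in[0,H]$, where $H$ is so large that $\P(E')\ge\P(E)/2$.

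Fix $\omega$ and $W\geq1$, and let $I:=\{m\in[0,W):T^m\omega\in E'\}$. Select each index in $[0,W+H)$ independently with probability $\theta$. Let $P$ consist of the orbits born at $z_1,\dots,z_k$ at the selected indices. Call $m\in I$ \emph{marked} if, at index $m$, every $y_i$ is within $\varepsilon$ of a member of $P$. Each $m\in I$ is marked with probability at least $1/2$.

Let $Q$ be given by Lemma \ref{crowd} with $\mathcal B=\{B\}$. To each marked $m$ assign a tuple $(q_1,\dots,q_k)$ of active members of $Q$ with $d(q_i,y_i)\le2\varepsilon$ at index $m$. If $m'<m$ had the same tuple, then $d(F_{m',m}(y_i),y_i)\le4\varepsilon$ for all $i$, contradicting b) for $T^m\omega$. So the tuples are distinct.

When a tuple is assigned its members are within $r$ of $p$, and afterwards they stay within $2r$ of each other. Charge the tuple to a member $q$ whose activity ends first. At the last time at which $q$ occurs in any tuple, all members of the tuples charged to $q$ are active and lie in $B$. Hence at most $(2N)^k$ tuples are charged to $q$, and there are at most $2(2N)^k|P|$ marked indices. Averaging over the selection,
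$$|I|/2\le2(2N)^k\,k\,\theta\,(W+H).$$
Taking expectations and letting $W\to\infty$, we get $\P(E)\le8k(2N)^k\theta$. Finally let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwo}]
[\textit{Proof of} i)] Almost surely $L(T\omega)\neq\varnothing$, and $T\omega$ lies in none of the events of Lemma \ref{recur} with $\varepsilon$ rational and $y_i,z_i$ in a fixed countable dense set. Let $w_1,\dots,w_k\in L(T\omega)$. Choose $y_i$ within $\varepsilon/3$ of $w_i$, and $z_i$ within $\varepsilon/3$ of a point $z$ such that $(F_{1,n}(z))$ accumulates at $w_i$. Then a) holds for $T\omega$, so b) fails. That is, for some $m\le0$ the map $F_{m,1}=F_{m,0}\circ f_\omega$ moves each $y_i$ by at most $4\varepsilon$, and hence each $w_i$ by at most $5\varepsilon$.

Let the points $w_i$ exhaust a countable dense subset of $L(T\omega)$ while $\varepsilon\to0$. The corresponding maps $F_{m,0}$ send $f_\omega(w_1)$ into a bounded set. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly, and its limit $g$ has the required property.

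[\textit{Proof of} ii)] It is enough to show that $(x_n)$ is bounded, since then all orbits are bounded and have the same unique limit point. Using a countable dense set, choose measurably a chain $Z(\omega)$ from $p$ to $f_\omega(p)$, with steps at most $2$ and with at most $a(0,1)+2$ points. The sets $F_n(Z(T^n\omega))$ concatenate to an infinite chain, with steps at most $2$, through all the points $x_n$.

We claim that almost surely all limit points in $X$ of this chain belong to $L(\omega)$. Fix a ball $B$ around $p$ of integer radius. Let $\nu(m,n)$ be the number of $z\in Z(T^n\omega)$ for which $m$ is the largest index $\leq n$ with $F_{m,n}(z)\in B$. By stationarity,
$$\E\sum_{n\ge0}\nu(0,n)=\E\sum_{m\le0}\nu(m,0)\le\E\,|Z|<\infty.$$
So almost surely each $m$ arises from only finitely many pairs $(n,z)$. Any infinite sequence of points of the chain lying in $B$ therefore has the form $F_{m_j}(y_j)$, with $y_j\in B$ and $m_j\to\infty$. Along a subsequence $y_j\to y$, and $d(F_{m_j}(y_j),F_{m_j}(y))\to0$. This proves the claim.

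The sequence $(x_n)$ has a bounded subsequence. If it were unbounded, then for every large $s$ the chain would meet the compact set $\{s\le d(p,\cdot)\le s+2\}$ infinitely often. By the claim $L(\omega)$ would be unbounded, a contradiction.
\end{proof}

By i), the diameter of $L(T\omega)$ is at most that of $L(\omega)$, so this diameter is almost surely constant. Combining this with Theorem \ref{mainone} we obtain the following.

\begin{corollary}
In the setting of Theorem \ref{mainone}, suppose that with positive probability $d(f_\omega(x),f_\omega(y))<d(x,y)$ for all $x\ne y$. Then $F_n$ almost surely converges locally uniformly to a constant in $X\cup\partial_GX$.
\end{corollary}

\section{Applications and examples}

\begin{proof}[Proof of Corollary \ref{holo}]
With its Kobayashi distance, $D$ is proper, geodesic and Gromov hyperbolic, and its Gromov compactification is $\overline D$ \cite{BB,Zim}. We check that it has bounded growth. By \cite{DGZ,KZ} there is $s\in(0,1)$ such that every $z\in D$ admits an injective holomorphic map $\phi\colon D\to\B^q$ with $\phi(z)=0$ and $s\B^q\subset\phi(D)$. Let $R$ be the radius of $\frac s2\overline{\B^q}$ for the Kobayashi distance of $\B^q$. Then $\phi$ maps the ball of radius $R$ around $z$ into $\frac s2\overline{\B^q}$. This compact set is covered by a fixed number of balls of radius $R/2$ for the Kobayashi distance of $s\B^q$, and $\phi^{-1}\colon s\B^q\to D$ is non-expanding. So $D$ has bounded growth, and the dichotomy follows from Theorems \ref{mainone} and \ref{maintwo}.

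Now let $D=\B^q$, and in case ii) let $S(\omega)$ be the smallest slice containing $L(\omega)$. A nonempty fixed point set of a holomorphic self-map of $\B^q$ is a slice \cite[Theorem 8.2.3]{Ru}. Hence $g\circ f_\omega$ is the identity on $S(T\omega)$. If $\pi$ is a holomorphic retraction onto $S(T\omega)$, then $f_\omega\circ\pi\circ g$ is a retraction onto $f_\omega(S(T\omega))$. This set is therefore a slice, and $f_\omega$ maps $S(T\omega)$ biholomorphically onto it. Biholomorphisms between slices preserve slices, so it is the smallest slice containing $f_\omega(L(T\omega))$, and it lies in $S(\omega)$. Thus $\dim S(T\omega)\le\dim S(\omega)$. By ergodicity the dimension is almost surely constant, and $f_\omega(S(T\omega))=S(\omega)$.
\end{proof}

For $2\times2$ matrices, Theorem \ref{conv} produces the stable direction of Oseledets' theorem without assuming that the Lyapunov exponent is positive.

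\begin{corollary}
Let $A\colon\Omega\to SL_2(\C)$ be measurable with $\E\log\|A\|<\infty$, and put $A_n:=A(T^{n-1}\omega)\cdots A(\omega)$. If $\|A_n\|\to\infty$ almost surely, then the line most contracted by $A_n$ converges almost surely to a line $\zeta(\omega)$, and $A(\omega)\zeta(\omega)=\zeta(T\omega)$.
\end{corollary}
\begin{proof}
Let $f_\omega=A(\omega)^{-1}$ act on hyperbolic $3$-space, whose boundary is $\C\mathbb P^1$, and let $p$ be the point fixed by $SU(2)$. Then $d(p,A_n^{-1}p)=2\log\|A_n\|$, and the ray from $p$ through $A_n^{-1}p$ ends at the line most contracted by $A_n$. Apply Theorem \ref{conv}.
\end{proof}

The next two examples show that Theorem \ref{mainone} cannot be strengthened in two natural directions.

\begin{example}\label{moment}
Let $X=\R$, and let the maps be translations by independent symmetric $\alpha$-stable variables, with $\alpha<1$. All moments of order less than $\alpha$ are finite. The random walk is transient, so the cocycle is escaping. By symmetry and the zero-one law, it converges neither to $+\infty$ nor to $-\infty$. Using a one-parameter group of hyperbolic automorphisms, one obtains the same example in $\B^q$.
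\end{example}

\begin{example}
The simple random walk on $\R$ is in case i) of Theorem \ref{mainone}, with $L(\omega)=\R$, and accumulates at both boundary points. So, unlike in Theorem \ref{kar}, the orbits in case i) need not be bounded.
\end{example}

Bounded growth entered the proof only through Lemma \ref{expo}. It is not needed for a single map, for isometries, or when the drift is positive. We end with the remaining case.

\begin{question}\label{quest}
Is there a proper geodesic Gromov hyperbolic space, necessarily not of bounded growth, with an escaping integrable ergodic cocycle of non-expanding maps whose orbits do not converge?
\end{question}

\end{document}
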